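\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dv}{\operatorname{div}}
\title{Large multi-bubbles in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
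We prove the triple-bubble conjecture in $\Hn$, in every dimension and with
uniqueness, for all sufficiently large volumes. For any number of bubbles and
arbitrary volumes, we determine the least perimeter up to a bounded error per
bubble. In particular, standard $k$-bubbles with $k\le n+1$ are optimal up to an
additive constant depending only on $n$. For $n\ge3$ we also show that
minimizing clusters of large volumes have connected cells. The triple-bubble
theorem is proved for a family of surface tensions, by induction on the
dimension along equidistant hypersurfaces. The other two results rest on a
transport inequality in the half-space model. Exact optimality is not proved
for three bubbles of intermediate size, or for four or more bubbles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statements}
The least-area way to enclose and separate $k\le n+1$ volumes is now known in
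$\R^n$ and $\mathbb S^n$: it is the standard bubble. The same answer is
conjectured in hyperbolic space, where for $n\ge3$ the published proofs stop at
two bubbles. The geometries differ most when the volumes are large. A
hyperbolic cluster cannot be rescaled, and its large cells resemble horoballs.
This paper treats that regime.

A \emph{$k$-cluster} is a partition $\Omega=(\Omega_0,\dots,\Omega_k)$ of $\Hn$
into sets of locally finite perimeter. The \emph{bubbles}
$\Omega_1,\dots,\Omega_k$ have finite perimeter and volumes
$v_i\in(0,\infty)$, and $\Omega_0$ is the exterior. We write
\[
 \Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j,\qquad
 A_{ij}=\mathcal H^{n-1}(\Sigma_{ij}),\qquad P(\Omega)=\sum_{i<j}A_{ij}.
\]
Interfaces between two bubbles are called \emph{walls}. A \emph{standard}
$k$-bubble, $k\le n+1$, is a M\"obius image of the regular simplicial partition
of $\mathbb S^n$, placed so that its $k$ bubbles are relatively compact in
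$\Hn$. Let $I(v)$ be the perimeter of a ball of volume $v$.

\begin{theorem}[Large triple bubbles]\label{thm:triple}
For every $n\ge2$ there is $V_n<\infty$ with the following property. If
$v_1,v_2,v_3\ge V_n$, then the standard triple bubble with these volumes has
least perimeter among all $3$-clusters in $\Hn$ with the same volumes. It is the
only minimizer, up to isometries and null sets.
\end{theorem}

No bound on the ratios $v_i/v_j$ is required.

\begin{theorem}[Optimality up to an additive constant]\label{thm:additive}
For every $n\ge2$ there is $C_n<\infty$ such that, for all $k$, every
$k$-cluster in $\Hn$ satisfies
\begin{equation}\label{eq:additive}
 P(\Omega)\ge\sum_{i=1}^kI(v_i)+\frac12\sum_{1\le i<j\le k}A_{ij}-C_nk .
\end{equation}
If $k\le n+1$ and $Y$ is a standard $k$-bubble with the same volumes, then
$P(Y)\le P(\Omega)+C_n$.
\end{theorem}

Disjoint balls have perimeter $\sum_iI(v_i)$. So sharing walls saves only a
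bounded amount of area per bubble, however large the bubbles are.

\begin{theorem}[Connected cells]\label{thm:connected}
For every $n\ge3$ and $k\ge1$ there is $V_{n,k}<\infty$ such that every cell of
a minimizing $k$-cluster in $\Hn$ with $\min_iv_i\ge V_{n,k}$ is connected.
This includes the exterior.
\end{theorem}

\subsection*{Earlier work}
The Euclidean conjecture is due to Sullivan, and the question of connectedness
to Heppes; see \cite{SM} and the survey \cite{Survey}. After the double-bubble
theorem \cite{HMRR} and the planar triple-bubble theorem \cite{Wich},
Milman--Neeman \cite{MNS,MNP} treated up to five bubbles in $\R^n$ and
$\mathbb S^n$. Wang \cite{Wang} proved the case $k\le n$. The case $k=n+1$ was
settled in \cite{WangCrit,Crit,Xu} by a first-moment inequality and a maximum
principle on the space of round metrics in the conformal class.
Lu--Wang--Wang--Xia--Zhang \cite{LG} extended this to manifolds of nonnegative
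Ricci curvature.

In hyperbolic space, Cotton--Freeman \cite{CF} proved the equal-volume
double-bubble theorem in $\Hy^3$. Wang proved the double-bubble theorem for all
volumes and all $n\ge3$ \cite{Wang}, and the triple-bubble theorem in $\Hy^2$
\cite{WangPlane}. Milman--Xu \cite{MX} showed that all standard bubbles are
stable. The argument of \cite{Wang} uses a two-dimensional meridian section,
which is not available for three bubbles. We have not found in the literature
any minimizing cluster of three or more bubbles identified in $\Hn$ with
$n\ge3$.

Two of our tools have clear precedents. Comparison with a family of models
fitted slice by slice is the classical method of fields of extremals. Lawlor
\cite{Lawlor} applied slicing and variable surface tensions to Euclidean double
bubbles. Our transport inequality follows Gromov's proof of the isoperimetric
inequality, in the form of \cite{CNV}. Kolesnikov \cite{Kol} used Euclidean
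transport in the half-space model to obtain a non-sharp hyperbolic inequality.

\subsection*{Contributions and method}
A hypersurface equidistant from a hyperplane cuts a standard bubble in a cluster
that is in equilibrium for unequal surface tensions. We therefore prove a
weighted statement, Theorem~\ref{thm:weighted}, for a class of tensions that is
preserved by slicing. Given a competitor, we fit at each height a model with the
same slice volumes and the same volumes above the slice. The theorem in
dimension $n-1$ bounds the derivative of the area of the fitted model. Large
volumes make the fit possible: the balls of the model then overlap in a bounded
region, so the fitting problem nearly decouples.

In the plane we complete each cell to a closed curve and apply the isoperimetric
inequality. What remains is to minimize a function of at most four points.

The a priori bounds come from a Wulff inequality in the half-space model.
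Almost all of a large hyperbolic sphere has Euclidean normal close to the
downward vertical. Hence every cell can be calibrated, up to a bounded error, by
a field with values in one small spherical cap. Two such fields nearly cancel
across a wall.

\subsection*{Proof architecture}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Section~\ref{sec:prelim} describes the models and states the weighted
theorem.
\item Sections~\ref{sec:transport} and~\ref{sec:connected} prove
Theorems~\ref{thm:additive} and~\ref{thm:connected}.
\item Section~\ref{sec:plane} proves the weighted theorem for $n=2$.
\item Sections~\ref{sec:field}--\ref{sec:equality} carry out the induction. They
do not use Section~\ref{sec:connected}, and they need no regularity theory.
\end{enumerate}

\section{Notation and preliminary results}\label{sec:prelim}
Put $m=n-1$. Constants $C$ depend only on $n$ unless we say otherwise. Balls are
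the unique isoperimetric sets of $\Hn$, and $I'=m\coth R$ at a ball of radius
$R$. Thus $f(v)=I(v)-mv$ is positive, increasing, concave and $o(v)$. For
$n\ge3$ we have $f'(v)\sim c_nv^{-2/m}$, which gives
\begin{equation}\label{eq:subadd}
 I(a)+I(b)-I(a+b)\to\infty\qquad\text{as }\min(a,b)\to\infty .
\end{equation}
We use \cite{AFP,Maggi} for $BV$ functions and sets of finite perimeter,
together with the following results.

\begin{proposition}[Brenier, McCann \cite{Brenier,McCann95,McCann97}]
\label{ext:transport}
Let $\rho_0,\rho_1$ be densities of equal finite mass on $\R^n$, with $\rho_1$
supported in a convex body $D$. There is a convex function $\chi$ on $\R^n$ such
that $T=\nabla\chi$ takes values in $D$ and sends $\rho_0$ to $\rho_1$. Its
Alexandrov Hessian satisfies $\rho_1(T)\det\nabla^2\chi=\rho_0$ at
$\rho_0$-almost every point.
\end{proposition}

\begin{proposition}[Minimizers {\cite[Theorems 2.3--2.4]{MNS}}]\label{ext:reg}
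Minimizing $k$-clusters in $\Hn$ exist for all volumes and have bounded bubbles.
Their cells can be taken open. The interfaces are then smooth, relatively open
in the total boundary, and cover it up to an $\mathcal H^{n-1}$-null set.
\end{proposition}

\begin{proposition}[Braides--Conti--Garroni \cite{BCG}]\label{ext:poly}
A partition of finite perimeter of a bounded Lipschitz domain is an $L^1$ limit
of polyhedral partitions, along which all interface energies with bounded
continuous integrands converge.
\end{proposition}

\begin{proposition}[Kirszbraun, Lang--Schroeder \cite{LS}]\label{ext:kirsz}
A $1$-Lipschitz map from a subset of a Euclidean space to a complete
$\mathrm{CAT}(0)$ space has a $1$-Lipschitz extension to the whole space.
\end{proposition}

\subsection{Voronoi models}
View $\Hn$ as the future hyperboloid in $\R^{n,1}$. A \emph{score} is a function
$\varphi(x)=\kappa+\langle w,x\rangle$. For a second score
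$\psi=q+\langle\gamma,x\rangle$ put $[\varphi,\psi]=\langle w,\gamma\rangle+\kappa q$.
Then
\begin{equation}\label{eq:score}
 \Delta\psi=n(\psi-q),\qquad
 \nabla\varphi\cdot\nabla\psi=[\varphi,\psi]-\kappa\psi-q\varphi+\varphi\psi .
\end{equation}
Scores $\varphi_0=0$ and $\varphi_i=\kappa_i+\langle w_i,x\rangle$, $1\le i\le k$,
define a \emph{Voronoi partition} $Y$, where $Y_i$ is the set on which
$\varphi_i$ is largest. Write $\varphi_{ij}=\varphi_i-\varphi_j$, and likewise
for $\kappa_{ij}$ and other differences. The \emph{tensions} and the \emph{Gram
matrix} are
\[
 \tau_{ij}=[\varphi_{ij},\varphi_{ij}]^{1/2},\qquad \tau_i=\tau_{i0},\qquad
 G_{ij}=[\varphi_i,\varphi_j]=\tfrac12(\tau_i^2+\tau_j^2-\tau_{ij}^2)\quad(i,j\ge1).
\]
On $\Sigma_{ij}$, the unit normal leaving $Y_i$ is $-\nabla\varphi_{ij}/\tau_{ij}$,
and all principal curvatures equal $\kappa_{ij}/\tau_{ij}$. For any cluster put
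$P_\tau=\sum_{i<j}\tau_{ij}A_{ij}$.

Let $B_i=\{\varphi_i>0\}$. If every $w_i$ is future timelike and
$\kappa_i>\tau_i$, then $B_i$ is a ball of radius $R_i$, where
$\kappa_i=\tau_i\coth R_i$. We then call $Y$ a \emph{Voronoi bubble}. Standard
bubbles are the Voronoi bubbles with $\tau\equiv1$; see \cite{MX}. For a Voronoi
bubble,
\begin{equation}\label{eq:empty}
 y\in[0,\infty)^k,\quad y^TGy\le0\qquad\Longrightarrow\qquad\sum_iy_i\varphi_i\le0 .
\end{equation}
Indeed, $\sum y_iw_i$ is then a future vector of length at least $y\cdot\kappa$.
In particular $B_i\cap B_j=\varnothing$ when $\tau_{ij}\ge\tau_i+\tau_j$.

Write points of $\Hn$ as $x=(y\cosh s,\sinh s)$ with $y\in\Hy^m$, and write
$w_i=(w_i',\mu_i)$. At a level $s=t$ we abbreviate $c=\cosh t$ and set
\begin{equation}\label{eq:rotate}
 \hat\kappa_i=\frac{\kappa_i+\mu_i\sinh t}{c},\qquad
 a_i=\frac{\kappa_i\sinh t-\mu_i}{c},\qquad
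 \hat\tau_{ij}=(\tau_{ij}^2-a_{ij}^2)^{1/2}.
\end{equation}
On this level $\varphi_i=c(\hat\kappa_i+\langle w_i',y\rangle)$ and
$\partial_s\varphi_i=\varphi_i\tanh t-a_i$. So the slice $Y_t$ is a Voronoi
partition of $\Hy^m$ with tensions $\hat\tau$. The normal to $\Sigma_{ij}$ has
$s$-component $\nu_s=a_{ij}/\tau_{ij}$.

For any cluster, let $u(t)\in\R^k$ be the volumes of the bubbles of the slice
$\Omega_t\subset\Hy^m$. Let $U(t)\in\R^k$ be their volumes in $\{s>t\}$, so that
$U'=-c^mu$. Let $A^t_{ij}$ and $P^t_\tau$ be the areas and the energy in
$\{s>t\}$.

\begin{lemma}[First variation of a model]\label{lem:variation}
Let the scores depend smoothly on parameters. Assume that the hypersurfaces
$\{\varphi_{ij}=0\}$ have distinct traces on $\{s=t\}$, that $|a_{ij}|<\tau_{ij}$,
and that the sets $B_i\cap\{s\ge t\}$ stay in a compact set. Then $u$, $U$ and
$P^t_\tau$ are $C^1$ in the parameters and in $t$. At fixed $t$,
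\[
 \mathrm dP^t_\tau=\sum_{i<j}A^t_{ij}\dd\tau_{ij}+m\kappa\cdot\mathrm dU+c^ma\cdot\mathrm du .
\]
For Voronoi bubbles with distinct hypersurfaces, the same holds in all of $\Hn$
without the last term.
\end{lemma}
\begin{proof}
The hypersurfaces are regular level sets, and any two meet in a null set. So the
integral of a smooth function over a cell is $C^1$, with the usual boundary
integral as its derivative. In particular
$\dot U_i=\sum_j\int_{\Sigma_{ij}}\dot\varphi_{ij}/\tau_{ij}$.

Let $\Psi$ and $\Psi_b$ be the integrals of $\max_i\varphi_i$ over $\{s>t\}$ and
$\{s=t\}$. Integrate $\Delta\varphi_i$, and then $\Delta\dot\varphi_i$, over
$Y_i\cap\{s>t\}$ and sum over $i$. By \eqref{eq:score},
\begin{align*}
 P^t_\tau&=n\kappa\cdot U-n\Psi-\Psi_b\tanh t+c^ma\cdot u,\\
 n\dot\Psi-n\dot\kappa\cdot U&=-\sum_{i<j}\dot\tau_{ij}A^t_{ij}+\kappa\cdot\dot U
 -\dot\Psi_b\tanh t+c^m\dot a\cdot u .
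\end{align*}
Differentiate the first identity and substitute the second.
\end{proof}

\subsection{Large triples}
Let $k=3$. We call $\tau$ \emph{$\eps$-symmetric} if for some $\sigma\in[1,100]$
\[
 |\tau_i-1|<\eps,\qquad|\tau_{ij}-\sigma|<\eps\qquad(1\le i<j\le3).
\]
The \emph{symmetric limit} is the case $\tau_i=\kappa_i=1$, $\tau_{ij}=\sigma$,
$\mu=0$. Near it, the Gram matrix $G-\kappa\kappa^T-\mu\mu^T$ of the $w_i'$ is
close to $-\frac{\sigma^2}2(\one\one^T-\mathrm{Id})$, which has signature $(2,1)$.
So $(\tau,\kappa,\mu)$ determines the $w'_i$ up to isometry. We take them in a
fixed $\R^{2,1}$, close to three future null vectors and locally smooth in the
parameters. For $n=2$ we take $\mu=0$ and $w_i=w_i'$.

Each $w_i+w_j$ is uniformly timelike. Therefore the overlaps
$B_i\cap B_j\subset\{\varphi_i+\varphi_j>0\}$ lie in a fixed compact set. It
follows, as in Lemma~\ref{lem:variation}, that
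\begin{equation}\label{eq:overlap}
 \text{the volumes of }B_i\setminus Y_i\text{ are $C^1$ and bounded, with bounded derivatives.}
\end{equation}
This holds whether or not the $B_i$ are bounded. It also holds for the parts of
$B_i\setminus Y_i$ above the level $t$ and for their slices, when $0\le t\le4$.

\begin{lemma}[The model profile]\label{lem:profile}
Let $\delta$ be small and $\tau$ be $\delta$-symmetric. For
$\kappa\in Q=\prod_i(\tau_i,\tau_i+\delta)$, let $v(\kappa)$ be the volumes of the
Voronoi bubble $Y$ with data $(\tau,\kappa)$. Then
$E(\kappa)=P_\tau(Y)-m\kappa\cdot v(\kappa)$ is strictly convex. If $\min_iv_i$
is large, there is exactly one $\kappa\in Q$ with $v(\kappa)=v$, and the energy of
this model is
\[
 J(\tau,v)=\min_{\kappa\in Q}\bigl(E(\kappa)+m\kappa\cdot v\bigr).
\]
The function $J$ is $C^1$, with $\partial_vJ=m\kappa$ and
$\partial_{\tau_{ij}}J=A_{ij}(Y)$. Moreover
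$|J(\tau,v)-\sum_i\tau_iI(v_i)|\le C$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:variation} gives $\nabla E=-mv(\kappa)$. We have
$v_i(\kappa)=|B_i|-|B_i\setminus Y_i|$, and $\partial|B_i|/\partial\kappa_i\to-\infty$
as $\kappa_i\downarrow\tau_i$. So $\nabla^2E\succ0$ by \eqref{eq:overlap}.
Brouwer's theorem solves $m\kappa_i=\tau_iI'(v_i+|B_i\setminus Y_i|)$, and this
says that $v(\kappa)=v$. The derivatives of $J$ come from
Lemma~\ref{lem:variation}. Finally, $P_\tau(Y)=\sum\tau_iP(B_i)+O(1)$ and
$|B_i|=v_i+O(1)$.
\end{proof}

Every Voronoi bubble with tension $\tau$ and large volumes belongs to this
family, because $|B_i|\ge v_i$. We extend $J$ to multiples of $\tau$ by
homogeneity. Theorem~\ref{thm:triple} is the case $\tau\equiv1$ of the next
statement.

\begin{theorem}[Weighted triple bubbles]\label{thm:weighted}
For every $n\ge2$ there are $\eps_n>0$ and $V_n<\infty$ with the following
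property. If $\tau$ is $\eps_n$-symmetric and $\Omega$ is a $3$-cluster in $\Hn$
with $\min_iv_i\ge V_n$, then $P_\tau(\Omega)\ge J(\tau,v)$. If equality holds,
then $\Omega$ is a Voronoi bubble with the same $\tau_i$ and $\kappa_i$ as the
model, and its wall tensions $\tilde\tau_{ij}$ satisfy
\begin{equation}\label{eq:rigid}
 \min(\tilde\tau_{ij},\tau_i+\tau_j)=\min(\tau_{ij},\tau_i+\tau_j).
\end{equation}
\end{theorem}

The truncation in \eqref{eq:rigid} allows balls that do not overlap to move
apart.

\section{A transport inequality in the half-space model}\label{sec:transport}
In this section $\Hn=\{x\in\R^n:z=x_n>0\}$, with metric $z^{-2}|\mathrm dx|^2$.
We express tangent vectors in the orthonormal frame $ze_1,\dots,ze_n$. A field
with components $X$ has divergence $z\dv_{\R^n}X-mX_n$. For a convex body $K$ with
support function $h_K$, put
\[
 \Phi_K(E)=\int_{\partial^*E}h_K(\nu_E)\dd A ,
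\]
where $\mathrm dA$ is hyperbolic area.

\begin{proposition}[Wulff inequality]\label{prop:wulff}
Let $D=y+\rho K$ be contained in $\{z>0\}$. If $E$ has finite perimeter and the
same hyperbolic volume as $D$, then
\[
 \Phi_K(E)\ge\Phi_K(D)=\frac1\rho\int_D(z+my_n)\dd\mathrm{Vol}.
\]
\end{proposition}
\begin{proof}
Apply Proposition~\ref{ext:transport} to $z^{-n}\one_E$ and $z^{-n}\one_D$. Then
$\det\nabla^2\chi=(T_n/z)^n$ almost everywhere in $E$, so
$z\operatorname{tr}\nabla^2\chi\ge nT_n$ there. The singular part of the
distributional Laplacian of $\chi$ is nonnegative, and $(T-y)/\rho\in K$. Hence
for smooth compactly supported $g\ge0$,
\[
 \rho\int h_K(-\nabla g)z^{-m}\dd x\ge
 \int g\bigl(z\operatorname{tr}\nabla^2\chi-m(T_n-y_n)\bigr)z^{-n}\dd x .
\]
Let $g\to\one_E$ strictly in $BV(\Hn)$. Reshetnyak's theorem and Fatou's lemma
give
\[
 \rho\,\Phi_K(E)\ge\int_E(T_n+my_n)\dd\mathrm{Vol}=\int_D(z+my_n)\dd\mathrm{Vol}.
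\]
For $E=D$ we have $T=\mathrm{Id}$, and every step is an equality.
\end{proof}

From now on let $K=\{|X|\le1,\ X_n\le-31/32\}$. All its points lie within $1/4$ of
$-e_n$. As $\lambda$ increases in $(1,\infty)$, the volume of $\lambda e_n+K$
decreases from $\infty$ to $0$. Let $\lambda(v)$ be the value giving volume $v$.
The set $\lambda e_n+K$ is a hyperbolic ball with its top cut off. The removed
part and the lid lie in $\{z\ge1/32\}$, so their areas are at most $C$.
Proposition~\ref{prop:wulff} gives
\begin{equation}\label{eq:wulff}
 \Phi_K(E)\ge I(|E|)-C,\qquad\Phi_K(E)\ge m\lambda(|E|)\,|E| .
\end{equation}

Suppose that $|\tau_i-1|\le1/16$ and $\tau_{ij}\ge15/16$. On an outer interface we
have $h_K\le1$. On a wall,
\[
 \tau_ih_K(\nu)+\tau_jh_K(-\nu)\le|\tau_i-\tau_j|+\tfrac14(\tau_i+\tau_j)\le\tau_{ij}-\tfrac14 .
\]
Therefore, for any $k$,
\begin{equation}\label{eq:walls}
 P_\tau(\Omega)\ge\sum_{i=1}^k\tau_i\Phi_K(\Omega_i)+\frac14\sum_{1\le i<j}A_{ij}.
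\end{equation}
When $\tau\equiv1$, the factor $1/4$ can be replaced by $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Inequality \eqref{eq:additive} follows from \eqref{eq:wulff} and
\eqref{eq:walls}. Let $Y$ be standard. The score $\psi=\varphi_i+\varphi_j$ has
$[\psi,\psi]=3$ and constant term greater than $2$. So $B_i\cap B_j$ lies in a
ball of radius at most $\operatorname{arcoth}(2/\sqrt3)$. It follows that the
walls of $Y$ have area at most $C$, and that $|B_i|\le v_i+C$. Since $I$ is
subadditive, $P(Y)\le\sum_iI(v_i)+C$. Combine this with \eqref{eq:additive} and
enlarge $C_n$.
\end{proof}

\section{Connectedness of large cells}\label{sec:connected}
Fix $n\ge3$ and $k$. In this section constants may depend on both. Let $\cI(v)$
be the least perimeter, so that $\cI(v)\le\sum_iI(v_i)$. A minimizer has
Lagrange multipliers $p_i$, with $\delta P=\sum_ip_i\,\delta v_i$ for every
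compactly supported vector field.

\begin{lemma}[Pressures of large bubbles]\label{lem:pressure}
Along any sequence of minimizers with $\min_iv_i\to\infty$, every $p_i$ tends
to $m$.
\end{lemma}
\begin{proof}
We keep the half-space model. Let $\beta$ be the area measure on the walls and on
the part of the outer interfaces where $\nu_n>-1/2$. On that part
$h_K(\nu)\le3/4$. The proof of \eqref{eq:additive} therefore shows that $\beta$
has mass at most $C$. Also $P(\Omega_j)\le I(v_j)+C$ for each $j$. Fix $j$, and
let $\omega=(1+\nu_n)\dd A$ on $\partial^*\Omega_j$. The field $-e_n$ has
divergence $m$, so $\omega$ has mass $P(\Omega_j)-mv_j=o(v_j)$.

Let $\varrho(x)$ be the density of $\Omega_j$ in the unit ball about $x$. Then
$\int\varrho=v_j$. The relative isoperimetric inequality gives
$\int_{\{\varrho<\eta\}}\varrho\le C\eta^{1/n}P(\Omega_j)\le v_j/2$ for a fixed
small $\eta$. So $S=\{\varrho\ge\eta\}$ has finite volume, at least $v_j/2$. The
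map that halves $z$ multiplies volume by $2^m$. Hence the points of $S$ that it
sends outside $S$ have volume at least $v_j/4$. By averaging, we can choose one
of them so that $\omega+\beta$ has mass $o(1)$ on concentric balls whose radii
tend to infinity. Move this point to $e_n$ by a translation and a dilation.

On every $\partial^*\Omega_i$ with $i\ge1$ we have
$\mathrm dA\le-2\nu_n\dd A+3\dd\beta$. Thus, for a test function $\psi\ge0$,
\begin{equation}\label{eq:cone}
 \int_{\partial^*\Omega_i}\psi\dd A\le2\int_{\Omega_i}\dv(-\psi e_n)+o(1).
\end{equation}
So a subsequence of the cells converges in $L^1_{\rm loc}$. The indicator of each
limit bubble is nondecreasing in $z$. Since $\omega\to0$, the limit of $\Omega_j$
depends only on $z$. By the choice of the point it is neither empty nor
everything, so it equals $\{z>z_0\}$. The other limit bubbles are disjoint from
it and hence empty. By \eqref{eq:cone}, their perimeters tend to zero locally.

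Take the field $-\psi e_n$ with $\int_{\{z=z_0\}}\psi\dd A=1$. Then
$\delta v_j\to1$, $\delta v_i\to0$ for $i\ne j$, and $\delta P\to m$. Doing this
for every $j$ gives a linear system for $p$ whose matrix tends to the identity
and whose right side tends to $m\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
First, $\cI$ is continuous at large volumes. A volume $\theta$ can be added to a
cell as a distant ball. It can also be removed at cost $C\theta^{m/n}$: each
bubble has density at least $\eta$ in some unit ball, and so, by averaging,
density at least $\eta/C$ in some ball of every smaller radius. The fields in
the preceding proof give $\cI(v+h)\le\cI(v)+p\cdot h+O(|h|^2)$. So for any
$\eps>0$, and all $v,v'$ with large enough coordinates,
\begin{equation}\label{eq:increments}
 \Bigl|\cI(v')-\cI(v)-m\sum_i(v_i'-v_i)\Bigr|\le\eps\sum_i|v_i'-v_i| .
\end{equation}

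By Proposition~\ref{ext:reg}, a component $D$ of a cell can be given a new label
without changing $P$. Suppose that $\Omega_i$, $i\ge1$, is disconnected. Choose a
component $D$ of volume $\theta\le v_i/2$. Then \eqref{eq:additive} gives
$I(\theta)+I(v_i-\theta)\le I(v_i)+C$, so $\theta\le C_1$ by \eqref{eq:subadd}.
Give $D$ to the exterior and apply \eqref{eq:increments}: the area between $D$
and $\Omega_0$ is at most $(m+\eps)\theta$. Give $D$ to $\Omega_j$ instead: the
area between $D$ and $\Omega_j$ is at most $2\eps\theta$. Hence
$I(\theta)\le(m+2k\eps)\theta$. For small $\eps$ this contradicts
$I(\theta)/\theta\ge I(C_1)/C_1>m$.

The exterior has exactly one unbounded component. If $D$ is a bounded one, then
\eqref{eq:additive} gives $I(|D|)\le C$. Adding $D$ to $\Omega_1$ does not
increase the perimeter. This contradicts \eqref{eq:increments}.
\end{proof}

\section{Weighted triple bubbles in the plane}\label{sec:plane}
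Let $n=2$. For $\kappa\in Q$ put $E_i=\tau_iP(B_i)-\kappa_i|B_i|$. Define
$s_{ij}$ so that the Voronoi double bubble with scores $\varphi_i,\varphi_j$ has
$P_\tau-\kappa\cdot v=E_i+E_j-s_{ij}$. If $G$ is not positive definite, its lowest
eigenvector is close to $\one$. Then $B_1\cap B_2\cap B_3=\varnothing$ by
\eqref{eq:empty}, and
\begin{equation}\label{eq:pairs}
 E=E_1+E_2+E_3-s_{12}-s_{23}-s_{31}.
\end{equation}
In particular, replacing $\tau_{ij}$ by $\min(\tau_{ij},\tau_i+\tau_j)$ changes
neither $J$ nor \eqref{eq:rigid}. It can only decrease $P_\tau$, and the new
tension is $3\eps$-symmetric. We therefore assume $\tau_{ij}\le\tau_i+\tau_j$.

\subsection{The ends of the walls}
Let $\alpha=\mathrm dx_1/z$, a primitive of the area form with $|\alpha|=1$. For
an oriented curve put
$\cL_{ij}(\gamma)=\tau_{ij}\len\gamma-\kappa_{ij}\int_\gamma\alpha$. If
$\Sigma_{ij}$ is oriented with $\Omega_i$ on its left, then
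$P_\tau-\kappa\cdot v=\sum_{i<j}\cL_{ij}(\Sigma_{ij})$.

Let $[y,x]_{ij}$ be the shortest arc from $y$ to $x$ with geodesic curvature
$\kappa_{ij}/\tau_{ij}$, and put $\ell_{ij}(y,x)=\cL_{ij}([y,x]_{ij})$. For
$i,j\ge1$ we have $|\kappa_{ij}|<\tau_{ij}$. Then $\cL_{ij}$ is coercive, and its
only critical curve from $y$ to $x$ is this arc, which is therefore the unique
minimizer. With the indices $1,2,3$ read cyclically, define
\begin{align*}
 F_{ij}(y,x)&=\ell_{ij}(y,x)-\ell_{i0}(y,x)-\ell_{j0}(x,y),\\
 F(o,x_1,x_2,x_3)&=\sum_{i=1}^3\bigl(\ell_{i,i+1}(o,x_i)-\ell_{i0}(x_{i-1},x_i)\bigr).
\end{align*}

\begin{lemma}\label{lem:points}
Fix $L\ge100$, and let $(\tau,\kappa)$ be close enough to the symmetric limit.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item On $\{d(y,x)\le L\}$, the minimum of $F_{ij}$ is $-s_{ij}$. If
$\tau_{ij}<\tau_i+\tau_j$, then $s_{ij}>0$ and the minimum is attained only at the
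two ends of the wall of a Voronoi double bubble. Otherwise it is attained only
at $x=y$.
\item Let $G\succ0$. On $\{\max_id(o,x_i)\le L\}$, the minimum of $F$ is
$E-\sum_iE_i$, and it is less than $-s_{ij}-s_{il}$ for all distinct $i,j,l$. It is
attained only at the four junctions of a model.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell_{ij}=e_{ij}(d)-\kappa_{ij}\int_{\rm chord}\alpha$, where $d$ is the
distance between the endpoints. In the symmetric limit,
$e_{i0}=2\arctan\sinh(d/2)<\pi$, and $e_{ij}=\sigma d$ for a wall. The chord terms
cancel in $F_{ij}$. In $F$ they combine into the areas of three geodesic
triangles. Hence $F_{ij}\ge d/2-8$ and $F\ge\frac12\sum_id(o,x_i)-25$. Both
functions vanish when all the points coincide, so the minima are interior.

A nondegenerate arc of type $ij$ lies in the zero set of a unique score with
tension $\tau_{ij}$ and constant term $\kappa_{ij}$ that is positive on its left.
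This score is determined by its gradient at one point of the arc. Suppose that
$F_{ij}$ or $F$ is stationary in a point where nondegenerate arcs of types $ij$,
$i0$ and $j0$ end. The terms with $\alpha$ cancel, and the remaining equation says
that the gradients of the three scores balance. So the score of the first arc is
$\varphi_i-\varphi_j$, where $\varphi_i,\varphi_j$ are the scores of the other two.

(a) At a minimum with $x\ne y$, the three arcs are therefore the two sides of the
lens $B_i\cap B_j$ and its wall. Then $F_{ij}=-s_{ij}$. No such lens exists if
$\tau_{ij}=\tau_i+\tau_j$. If $\tau_{ij}<\tau_i+\tau_j$, then $F_{ij}<0$ for small
$d>0$.

(b) Here $\sigma\le\sqrt3+o(1)$, so every $s_{ij}$ is positive. Take $x_2=o$, and
put $x_3,o,x_1$ in this order on $\partial B_1$, at the distances given by (a).
Then $F=F_{12}(o,x_1)+F_{31}(o,x_3)=-s_{12}-s_{31}$. The same can be done for the
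other labels.

Consider a minimizer. If two of the $x_i$ equal $o$, then $F$ reduces to one
$F_{ij}$, which is too large. Two of the $x_i$ cannot coincide away from $o$,
because $-\ell_{i0}$ has a concave corner there and the wall terms are smooth. So
the $x_i$ are distinct, and the arcs $[x_{i-1},x_i]_{i0}$ define scores
$\varphi_i$.

Suppose that $x_2=o$. By stationarity in $x_1$ and $x_3$, the two walls lie in
$\{\varphi_{12}=0\}$ and $\{\varphi_{31}=0\}$, and every $\varphi_i$ vanishes at
$o$. The vectors $g_i=\nabla\varphi_i(o)$ satisfy $|g_i|=\tau_i$,
$|g_1-g_2|=\tau_{12}$ and $|g_3-g_1|=\tau_{31}$. Moving $x_2$ away from $o$ gives
$|g_2-g_3|\le\tau_{23}$. Each of the two walls leaves $o$ into its lens, so
$\det(g_1,g_2)$ and $\det(g_3,g_1)$ have the same sign. Thus $g_2$ and $g_3$ lie on
opposite sides of $\R g_1$. Their distance is then the largest that the other five
distances allow in any Euclidean space. Since $G\succ0$, it exceeds $\tau_{23}$.
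This contradiction also proves the strict inequality in (b).

So no $x_i$ equals $o$. The scores $\varphi_i$ then have tensions $\tau$. The
point $o$ is the unique point where they all take one value $\lambda$, and
$x_i\in\partial B_i\cap\partial B_{i+1}$. As in the symmetric limit,
$\sum y_i\nabla\varphi_i(o)=0$ for some positive vector $y$. By \eqref{eq:score},
$0<y^TGy=2\lambda(y\cdot\kappa)(y\cdot\one)-\lambda^2(y\cdot\one)^2$, so
$\lambda>0$. Hence $o$ lies between the two points of
$\partial B_i\cap\partial B_{i+1}$, and the direction of the wall selects one of
them. This leaves two cases, according to the orientation of the triple of balls.
In the first, the $x_i$ are the outer junctions of the model and $F=E-\sum E_i$.
In the second, they are the corners of $B_1\cap B_2\cap B_3$.

It is enough to compare these two values in the symmetric limit, with
$1\le\sigma\le\sqrt3$. Put $\beta=2\arcsin(\sigma/2)$, and let $r_+$ and $r_-$ be
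the distances $d(o,x_i)$ in the two cases. The three horocyclic arcs form a closed
curve with exterior angles $\beta$. Its turning number is $2$ in the first case and
$1$ in the second. By Gauss--Bonnet, the values of $F$ are
\[
 3\sigma r_++3\beta-4\pi\qquad\text{and}\qquad3\sigma r_-+3\beta-2\pi .
\]
Two of the horocycles cross at points that are symmetric about a side of an ideal
triangle centered at $o$. So $r_+-r_-=\log3$, twice its inradius. Since
$3\sqrt3\log3<2\pi$, the first value is the smaller.
\end{proof}

\subsection{Reduction to connected cells}
\begin{proposition}\label{prop:plane}
Theorem~\ref{thm:weighted} holds for $n=2$.
\end{proposition}
\begin{proof}
Let $\mathcal D(\Omega)=P_\tau(\Omega)-J(\tau,v)$. By truncation and
Proposition~\ref{ext:poly} in the Klein model, it suffices to prove
$\mathcal D\ge0$ for bounded polygonal clusters with $\mathcal D\le1$. We may assume
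that at most three edges meet at any vertex: otherwise remove a tiny polygon
around it. A \emph{hole} is a bounded component of $\Omega_0$. An edge is
\emph{inner} if it does not border the unbounded component.

\emph{Step 1: a priori bounds.}
Put $\widehat P=P_\tau-\sum\tau_iv_i$. Since $f\le2\pi$, Lemma~\ref{lem:profile}
gives $\widehat P\le C$. Apply \eqref{eq:walls} and the second bound in
\eqref{eq:wulff}, treating each component of a bubble and each hole as a separate
bubble. This shows that the inner edges have total length at most an absolute
constant $L_0$. It also gives $\sum_D(\lambda(|D|)-1)|D|\le C$, summed over the
components of the bubbles. So for any $V'$, if $V_2$ is large enough, each bubble
has a component of area at least $V'$. Choose one and call it the \emph{main}
component.

We fix $L$ much larger than $L_0$, then $\eps_2$ and $\delta$ for
Lemma~\ref{lem:points}, then $V'$, and finally $V_2$. The function
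$H(v)=J-\sum\tau_iv_i$ has gradient $\kappa-(\tau_i)_i$, which tends to $0$ as
$\min v_i\to\infty$. It also converges in this limit, because $E$ is continuous
on $\overline Q$ and $(\kappa_i-\tau_i)v_i\to0$. So we may assume
\begin{equation}\label{eq:flat}
 |H(v)-H(v')|\le\tfrac1{100}\min(1,|v-v'|_\infty)\qquad\text{on }[V',\infty)^3 .
\end{equation}

\emph{Step 2: surgery.}
Let $D$ be a component of $\Omega_i$ other than the main one. Let $\omega$ be the
length of its walls, and let $\xi$ be the length of its boundary with $\Omega_0$
minus $|D|$. Then $\xi+\omega\ge f(|D|)\ge\min(1,|D|)$. Write $\eps$ for the
symmetry defect of $\tau$. If $\xi\ge\omega$, give $D$ to the exterior. This
changes $\widehat P$ by at most $-(1-\eps)\xi+2\eps\omega$. Otherwise
$|\xi|\le\omega$, and we give $D$ to the bubble with which it shares the longest
wall. This changes $\widehat P$ by at most $-(\frac12-5\eps)\omega$. In both cases
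$\mathcal D$ decreases by at least $\frac17\min(1,|D|)$, by \eqref{eq:flat}. After
finitely many steps the bubbles are connected.

Next suppose that a hole $D$ borders at most two bubbles. Give it to the one with
the longer common boundary. Since $\tau_{ij}\le\tau_i+\tau_j$, the energy does not
increase, and $\mathcal D$ decreases by at least $|D|/2$. So we may assume that
every hole borders all three bubbles.

\emph{Step 3: topology.}
Each bubble has perimeter greater than $V'>L_0$. So each has an edge that is not
inner, and no Jordan curve that avoids the unbounded component of $\Omega_0$ can
enclose a bubble. This has the following consequences.

No wall is a closed curve, and each bubble is bounded by one closed curve. Two
bubbles share at most one wall. Indeed, two walls would give a Jordan curve
through these bubbles that encloses an end of a wall, and hence the third bubble
or a hole that borders it. In the same way, each hole is a disc with exactly one
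side on each bubble.

Suppose that all three walls exist. A Jordan curve through the three bubbles,
crossing each wall once, encloses one end of each wall. These three ends either
coincide at a point $o$, or are the corners $y_1,y_2,y_3$ of one hole $D$. After a
reflection, the wall between $\Omega_i$ and $\Omega_{i+1}$ runs from its enclosed
end to a point $x_i$, with $\Omega_i$ on its left.

When $G\succ0$ we remove this hole. Let $b_i$ be the length of its side on
$\Omega_i$, which joins $y_{i-1}$ to $y_i$. For three points $z_i\in\R^2$, duality
gives
\[
 \min_{p\in\R^2}\sum_i\tau_{i,i+1}|p-z_i|=\sum_i(g_i-g_{i+1})\cdot z_i
 =\sum_ig_i\cdot(z_i-z_{i-1})
\]
for some $g_i\in\R^2$ with $|g_i-g_{i+1}|\le\tau_{i,i+1}$. As $G\succ0$, the metric
$\tau$ on $\{0,1,2,3\}$ is Euclidean. By Proposition~\ref{ext:kirsz} we can
translate the $g_i$ so that $|g_i|\le\tau_i$. The minimum is then at most
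$\sum\tau_i|z_i-z_{i-1}|$.

The polygon $\overline D$ with its length metric is $\mathrm{CAT}(0)$ \cite{BH}.
Take for $z_i$ a comparison triangle of the corners, and apply
Proposition~\ref{ext:kirsz} again. We obtain $o\in\overline D$ and shortest paths
from $o$ to the $y_i$ whose weighted length is at most $\sum\tau_ib_i$. These paths
divide $D$ into three parts, one along each side. Extend the walls by these paths
and give each part to its bubble. Overlapping paths are counted with multiplicity.
This decreases $P_\tau-\kappa\cdot v$ by at least $|D|/2$, for every $\kappa\in Q$.
The extended walls have length at most $L$.

\emph{Step 4: completion.}
Let $v$ be the volumes after Step 2, and let $\kappa\in\overline Q$. If $G\succ0$ and
all three walls exist, replace the two walls in $\partial\Omega_i$ by the single arc
$[x_{i-1},x_i]_{i0}$. In every other case, replace each wall in $\partial\Omega_i$
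by the arc of type $i0$ with the same ends. We obtain closed curves $\gamma_i$,
whose algebraic areas $S_i(\kappa)=\int_{\gamma_i}\alpha=v_i+O(1)$ are continuous in
$\kappa$. By Brouwer's theorem we can choose $\kappa\in Q$ with
$\kappa_i=\tau_iI'(S_i)$. Then $B_i$ has area $S_i$.

The isoperimetric inequality, applied to the level sets of the winding number,
gives $\len\gamma_i\ge I(S_i)$. Hence $\cL_{i0}(\gamma_i)\ge E_i$. Each wall costs
at least as much as its arc. So $P_\tau-\kappa\cdot v$ is at least $\sum E_i+F$ in
the first case. In the other cases it is at least $\sum E_i+\sum F_{ij}$, summed
over the existing walls. Lemma~\ref{lem:points} and \eqref{eq:pairs} give
$P_\tau-\kappa\cdot v\ge E(\kappa)$ in all cases. By Lemma~\ref{lem:profile},
$P_\tau\ge J$.

\emph{Step 5: equality.}
Let $\mathcal D(\Omega)=0$, and apply the steps above to polygonal approximations.
The total area moved in Steps 2 and 3 tends to zero. Since $E$ is strictly convex,
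$\kappa$ tends to its value in the model. Along a subsequence the combinatorial
type is fixed and all the curves converge uniformly. In the limit, each $\gamma_i$
is a circle $\partial B_i$ of the model radius, traversed once. Each wall is the
minimizing arc, and the ends of the walls minimize $F$ or $F_{ij}$. Moreover
$\one_{\Omega_i}$ is the winding number of the limit boundary.

If $G\succ0$, Lemma~\ref{lem:points}(b) shows that all three walls exist and that
$\Omega$ is a model. Otherwise the nondegenerate walls are exactly those with
$\tau_{ij}<\tau_i+\tau_j$. Writing $i\sim j$ for these pairs,
\[
 \one_{\Omega_i}=\one_{B_i}-\sum_{j\sim i}\one_{B_i\cap\{\varphi_j>\varphi_i\}} .
\]
It remains to show that $B_2\cap B_3=\varnothing$ if, say, $2\not\sim3$. In this
case $\sigma$ is near $2$. As $\sum_i\one_{\Omega_i}\le1$, an overlap is possible
only if $2\sim1\sim3$ and $B_2\cap B_3\subset B_1$. The arcs $\partial B_1\cap B_2$
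and $\partial B_1\cap B_3$ are then disjoint. Since $G_{12}$ and $G_{13}$ are
negative, each lens is cut off from the rest of $B_1$ by the circle orthogonal to
$\partial B_1$ through the ends of its arc. So the two lenses are disjoint, and
$B_2\cap B_3=\varnothing$. Thus $\Omega$ is a Voronoi bubble satisfying
\eqref{eq:rigid}.
\end{proof}

\section{Models above an equidistant hypersurface}\label{sec:field}
From now on $n\ge3$. We use the notation \eqref{eq:rotate}. In this section
$0\le t\le4$ and $\sigma\le3$, and $\delta>0$ is a small constant.

\begin{lemma}[Slicing]\label{lem:slicing}
Let $\Omega$ be a cluster, and let $a(t)$ be a Borel function with $a_0=0$ and
$|a_{ij}|\le\tau_{ij}$. Then $u$ has locally bounded variation. The image under $s$
of the measure $\sum_{i<j}\tau_{ij}\mathcal H^{n-1}|_{\Sigma_{ij}}$ is at least
\[
 c^{m-1}P_{\hat\tau(t)}(\Omega_t)\dd t-c^ma\cdot Du .
\]
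Equality holds exactly when $\nu_s=a_{ij}/\tau_{ij}$ almost everywhere on each
$\Sigma_{ij}$.
\end{lemma}
\begin{proof}
Let $\nu'$ be the part of the normal tangent to the slice. By Cauchy--Schwarz,
$\tau_{ij}\ge\hat\tau_{ij}|\nu'|+a_{ij}\nu_s$, with the stated equality case. The
coarea formula turns the first term into the energy of the slices. The field
$(\cosh s)^{-m}\partial_s$ is divergence-free, so $-c^mDu_i$ is the image of
$\nu_s\dd A$ on $\partial^*\Omega_i$. This gives the second term.
\end{proof}

\begin{lemma}[Fitting one cap]\label{lem:cap}
Let $\tau_i\in[\frac12,2]$, and let $L$ be large in terms of $\delta$. For $u\ge L$
and $U\ge Lu/2$ there is exactly one pair $(\kappa,\mu)=\Theta(t,u,U)$ such that a
score with these parameters and tension $\tau_i$ cuts out of $\{s>t\}$ a bounded
cap of volume $U$ with slice volume $u$. The map $\Theta$ is $C^1$, and
\[
 |\Theta-(\tau_i,0)|\le\delta/2,\qquad|\partial_u\Theta|+|\partial_U\Theta|\le C/L .
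\]
At $t=0$, the number $a=-\mu$ is negative if $U$ exceeds the volume of the
half-ball with base $u$, and positive if $U$ is smaller.
\end{lemma}
\begin{proof}
Let $r$ be the radius of the ball of volume $u$ in $\Hy^m$, and put
$p=a/\hat\tau_i$. Then $\hat\tau_i=\tau_i/\sqrt{1+p^2}$ and
$\hat\kappa=\hat\tau_i\coth r$. So $(\kappa,\mu)$ is a smooth function of
$(t,p,\coth r)$. It equals $(\tau_i,0)$ when $p=\sinh t$ and $\coth r=1$.

Let $\vartheta=\arctan\sinh s-\arctan\sinh t$. By \eqref{eq:rotate}, the slice at
level $s$ is a ball, and the hyperbolic cosine of its radius is
\[
 \xi(s)=\cosh r\cos\vartheta-p\sinh r\sin\vartheta .
\]
Let $b(\xi)$ be the volume of this ball, with $b=0$ for $\xi\le1$. Then
$U=\int_t^\infty b(\xi)\cosh^ms\dd s$. The cap is bounded exactly when $p$ exceeds
$p_*=(\sinh t\cosh r-\cosh t)/\sinh r$. As $p$ increases from $p_*$ to $\infty$, the
volume $U$ decreases strictly from $\infty$ to $0$. This proves existence and
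uniqueness. It also proves the last assertion, since at $t=0$ the half-ball has
$p=0$.

We have $p_*\to\sinh t$ as $r\to\infty$. If $p\ge\sinh t+\eta$ and $r$ is large,
the cap has height at most $C(\eta)$, and so $U\le C(\eta)u$. Hence $p\to\sinh t$
uniformly as $L\to\infty$.

For $p=\sinh t$ we have $\cos\vartheta-p\sin\vartheta=\cosh t/\cosh s$. So, when $L$
is large, $\xi$ is comparable to $\cosh r$ on $[t,t+2]$. Put
$M=\cosh r\int_t^\infty b'(\xi)\cosh^ms\dd s$. Then $M\ge u/C$, and a fixed fraction
of $M$ comes from $s\ge t+1$, where $\sin\vartheta\ge1/C$. Differentiation under the
integral gives $|\partial_pU|\ge M/C$ and $|\partial_rU|\le CM$. Since
$\mathrm du/\mathrm dr\ge u/C$, the derivatives of $r$ and $p$ in $u$ and $U$ are at
most $C/u$.
\end{proof}

Let $\cO=\{(u,U)\in\R^3\times\R^3:u_i>L,\ U_i>Lu_i\}$. This set is convex.

\begin{proposition}[The field of models]\label{prop:field}
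Let $\tau$ be $\delta$-symmetric and $L$ large. For each $(t,u,U)\in[0,4]\times\cO$
there is exactly one $(\kappa,\mu)$ with $|\kappa_i-\tau_i|\le\delta$ and
$|\mu_i|\le\delta$ whose Voronoi partition $Y$ has bounded bubbles in $\{s>t\}$, with
data $(u,U)$. It is a $C^1$ function of $(t,u,U)$. The energy
$\Lambda(t,u,U)=P^t_\tau(Y)$ is $C^1$, and
\begin{equation}\label{eq:HJ}
 \partial_u\Lambda=c^ma,\qquad\partial_U\Lambda=m\kappa,\qquad
 \partial_t\Lambda=mc^m\kappa\cdot u-c^{m-1}J_m(\hat\tau,u),
\end{equation}
where $J_m$ is the model profile of $\Hy^m$.
\end{proposition}
\begin{proof}
Let $d_i$ and $D_i$ be the slice volume and the upper volume of $B_i\setminus Y_i$.
We have to solve
\[
 (\kappa_i,\mu_i)=\Theta\bigl(t,\ u_i+d_i(t,\kappa,\mu),\ U_i+D_i(t,\kappa,\mu)\bigr),\qquad i=1,2,3 .
\]
By \eqref{eq:overlap} and Lemma~\ref{lem:cap}, the right side is a contraction of the
parameter box when $L$ is large. Its fixed point is interior, and is $C^1$ by the
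implicit function theorem.

The first two formulas in \eqref{eq:HJ} come from Lemma~\ref{lem:variation}. For the
third, fix $Y$ and differentiate $\Lambda(t,u(t),U(t))=P^t_\tau(Y)$. The model gives
equality in Lemma~\ref{lem:slicing}, so the right side has derivative
$-c^{m-1}J_m(\hat\tau,u)+c^ma\cdot u'$. Now use $U'=-c^mu$.
\end{proof}

\section{Induction on the dimension}\label{sec:induction}
Assume Theorem~\ref{thm:weighted} in dimension $m=n-1$. If $\sigma\ge3$, then
$\tau_{ij}>\tau_i+\tau_j$. In that case the theorem in dimension $n$, with its
equality statement, follows from the isoperimetric inequality for each bubble. So
let $\sigma\le3$.

In the symmetric limit, $c\hat\tau_i=1$ and $c\hat\tau_{ij}=\sigma c\le3\cosh4<100$.
Choose $\delta$ so that $c\hat\tau$ is $\eps_m$-symmetric for all the models of
Proposition~\ref{prop:field}. Then choose $L\ge V_m$ and $\eps_n\le\delta$. The
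threshold $V_n$ is chosen last.

Let $\Omega$ have volumes $v$ and satisfy $P_\tau(\Omega)\le J(\tau,v)$. The
ham-sandwich theorem in the Klein model gives a hyperplane that bisects the three
bubbles. We take it to be $\{s=0\}$. In the half-space model, $\sinh s=x_1/z$. Thus
$\{s>t\}$ is cut out by a Euclidean half-space with inner unit normal
$\mathbf n=(e_1-e_n\sinh t)/c$.

\begin{lemma}[The competitor stays in the field]\label{lem:apriori}
As $\min_iv_i\to\infty$ we have, uniformly for almost every $t\in(0,4)$,
\[
 u_i(t)\to\infty,\qquad u_i(t)=o(v_i),\qquad U_i(t)=(\tfrac12+o(1))v_i .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:wulff}, \eqref{eq:walls} and Lemma~\ref{lem:profile}, the walls have area
at most $C$. Hence $\sum\tau_iP(\Omega_i)\le\sum\tau_iI(v_i)+C$, and so
$P(\Omega_i)\le I(v_i)+C$ for each $i$.

For $0\le\beta\le1$, the unit fields $-\sqrt{1-\beta^2}\,e_n\pm\beta e_1$ have
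divergence $m\sqrt{1-\beta^2}$. Integrate the one with the plus sign over
$\Omega_i\cap\{s>t\}$, and the other over $\Omega_i\cap\{s<t\}$. The sum gives
$P(\Omega_i)\ge m\sqrt{1-\beta^2}\,v_i+2\beta c^{m-1}u_i(t)$. Maximizing over $\beta$,
\[
 4u_i(t)^2\le P(\Omega_i)^2-m^2v_i^2=o(v_i^2).
\]
This proves the second claim, and the third follows from $U_i(0)=v_i/2$. Finally, cut
$\Omega_i$ at level $t$. This gives
$I(U_i)+I(v_i-U_i)\le I(v_i)+C+2c^mu_i(t)$, and \eqref{eq:subadd} yields the first
claim.
\end{proof}

Fix $t_0\in(3,4)$ such that $\{s=t_0\}$ carries no interface area.

\begin{lemma}[The top]\label{lem:top}
We have $P^{t_0}_\tau(\Omega)\ge\Lambda(t_0,u(t_0),U(t_0))$. If equality holds, then
$\Omega$ has no walls in $\{s>t_0\}$.
\end{lemma}
\begin{proof}
Let $Y$ be the fitted model. For $s\ge3$ and small $\delta$,
\[
 \varphi_i+\varphi_j\le3+2\delta\sinh s-0.9\cosh s<0 .
\]
So the caps $D_i=B_i\cap\{s>t_0\}$ are disjoint, and $\Lambda=\sum_i\tau_iP(B_i;\{s>t_0\})$.
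In the half-space model, $D_i$ is the intersection of a Euclidean ball with a
half-space. It is homothetic to
\[
 K_i=\{|X|\le1,\ X\cdot\mathbf n\ge a_i/\tau_i\},
\]
because $\nu_s=a_i/\tau_i$ on its rim. Here $a_i/\tau_i$ is close to
$\tanh t_0>0.99$, so $K_i$ lies within $1/4$ of $\mathbf n$.

The sets $\Omega_i\cap\{s>t_0\}$ and $D_i$ have equal volumes. Their bases have equal
areas, and so contribute equally to $\Phi_{K_i}$. Proposition~\ref{prop:wulff}
therefore gives
\[
 \int_{\partial^*\Omega_i\cap\{s>t_0\}}h_{K_i}(\nu)\dd A\ge P(B_i;\{s>t_0\}).
\]
Multiply by $\tau_i$ and sum, estimating the walls as in \eqref{eq:walls}. We obtain
$P^{t_0}_\tau(\Omega)\ge\Lambda+\frac14\sum_{1\le i<j}A_{ij}^{t_0}$.
\end{proof}

\begin{lemma}[The slab]\label{lem:slab}
The energy of $\Omega$ in $\{0<s<t_0\}$ is at least
\[
 \Lambda(0,u(0+),v/2)-\Lambda(t_0,u(t_0),U(t_0)).
\]
\end{lemma}
\begin{proof}
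By Lemma~\ref{lem:apriori}, the path $(u,U)$ stays in a compact convex subset of
$\cO$. Apply the $BV$ chain rule \cite[Theorem 3.96]{AFP} to $\Lambda(t,u(t),U(t))$,
and use \eqref{eq:HJ}. The terms with $\kappa\cdot u$ cancel, and we get
\[
 -D\Lambda=c^{m-1}J_m(\hat\tau,u)\dd t-c^ma\cdot Du .
\]
Here $a$ and $\hat\tau$ belong to the fitted model. At a jump of $u$, the vector $a$
is averaged over the segment of the jump, and it still satisfies
$|a_{ij}|<\tau_{ij}$. By the induction hypothesis,
$J_m(\hat\tau,u)\le P_{\hat\tau}(\Omega_t)$ for almost every $t$. Lemma~\ref{lem:slicing}
completes the proof.
\end{proof}

\begin{lemma}[The mirror]\label{lem:mirror}
We have $\Lambda(0,u(0+),v/2)\ge\frac12J(\tau,v)$. If equality holds, the model fitted
at $t=0$ has $\mu=0$ and volumes $v$.
\end{lemma}
\begin{proof}
Minimize $\Lambda(0,\cdot,v/2)$ over the box $2L\le u_i\le v_i/(4L)$. This box
contains $u(0+)$ by Lemma~\ref{lem:apriori}. The gradient is $a=-\mu$.

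On the face $u_i=2L$, the $i$-th cap has bounded base and volume at least $v_i/2$. So
$a_i<0$ by Lemma~\ref{lem:cap}. On the face $u_i=v_i/(4L)$, the ratio of its volume
to its base is at most $2L+1$. For half-balls this ratio tends to infinity, so
$a_i>0$. Hence every minimum is interior and has $\mu=0$. The fitted model is then
symmetric about $\{s=0\}$ and has volumes $v$. Its energy in $\{s>0\}$ is
$\frac12J(\tau,v)$.
\end{proof}

Lemmas~\ref{lem:top}--\ref{lem:mirror} show that $\Omega$ has energy at least
$\frac12J(\tau,v)$ in $\{s>0\}$. The same holds in $\{s<0\}$. Thus
$P_\tau(\Omega)=J(\tau,v)$. This proves the inequality of Theorem~\ref{thm:weighted}
in dimension $n$.

\section{The case of equality}\label{sec:equality}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:weighted}]
Let $P_\tau(\Omega)=J(\tau,v)$. Then equality holds in
Lemmas~\ref{lem:top}--\ref{lem:mirror} on both sides of the mirror, and the mirror
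carries no interface area. Consider the side $s>0$.

\emph{The fitted model is constant.}
In the slab, $\nu_s=a_{ij}/\tau_{ij}$ almost everywhere on $\Sigma_{ij}$, and
$|a_{ij}|<\tau_{ij}$. By the coarea formula, for $\psi\in C_c^\infty(\Hy^m)$,
\begin{equation}\label{eq:speed}
 \frac{\mathrm d}{\mathrm dt}\int_{\Omega_{i,t}}\psi
 =-\frac1c\sum_{j\ne i}\frac{a_{ij}}{\hat\tau_{ij}}\int_{\Sigma_{ij}(\Omega_t)}\psi ,
\end{equation}
with no singular part. By approximation this also holds for $\psi=1$.

For almost every $t$ we have $P_{\hat\tau}(\Omega_t)=J_m(\hat\tau,u)$. The inequality
$P_{\tau'}(\Omega_t)\ge J_m(\tau',u)$ holds for all $\tau'$ near $\hat\tau$.
Differentiating in $\tau'$ shows that $\Omega_t$ has the same interface areas as the
slice of the fitted model. By \eqref{eq:speed}, the path $(u,U)$ is Lipschitz and has
the same velocity as the path of that model. The $C^1$ map
$(t,u,U)\mapsto(\kappa,\mu)$ is constant along the path of each model. So it is
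constant along the path of $\Omega$. By Lemma~\ref{lem:mirror}, $\mu=0$ and $\kappa$ is
the parameter of the Voronoi bubble with volumes $v$.

\emph{The centers are constant.}
By the induction hypothesis, almost every $\Omega_t$ is a Voronoi bubble. Its balls
have the model radii $r_i(t)$ and some centers $y_i(t)$, and its tensions satisfy
\eqref{eq:rigid} relative to $\hat\tau$. In particular, an open piece of each sphere
lies outside the other two closed balls, so the slice determines the centers. By
\eqref{eq:speed}, the slices are continuous in $L^1$. Hence the description extends to
every $t\in[0,t_0]$, with continuous centers.

Let $\psi$ be supported near a point of such a piece, and put
$g_\psi(y,r)=\int_{B(y,r)}\psi$. The model satisfies $r_i'=-a_i/(c\hat\tau_i)$, so
\eqref{eq:speed} reads
\[
 \frac{\mathrm d}{\mathrm dt}\,g_\psi(y_i(t),r_i(t))=r_i'(t)\,\partial_rg_\psi(y_i(t),r_i(t)).
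\]
No nonzero motion of the center has zero normal speed on an open piece of the sphere.
So $m$ suitable functions $g_\psi(\cdot,r)$ are local coordinates for the center. It
follows that $y_i$ is differentiable and $y_i'=0$.

Let $\widetilde Y$ be the Voronoi bubble with parameters $\tau_i,\kappa_i$ and centers
$(y_i,0)$. We have shown that $\Omega=\widetilde Y$ in the slab. The slice at $t=0$ shows
that $\widetilde Y$ satisfies \eqref{eq:rigid}.

\emph{The top.}
Let $B_i$ be the balls of $\widetilde Y$. They are disjoint above $t_0$. The set
\[
 (\Omega_i\cap\{s>t_0\})\cup(B_i\cap\{s\le t_0\})
\]
has the volume of $B_i$, and its two parts have the same trace at level $t_0$. By the
isoperimetric inequality, $P(\Omega_i;\{s>t_0\})\ge P(B_i;\{s>t_0\})$, with equality only
if this set is $B_i$. By Lemma~\ref{lem:top} there are no walls above $t_0$, and the
$\tau_i$-weighted sum of these inequalities is an equality. Hence $\Omega=\widetilde Y$
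in $\{s>0\}$.

The same argument applies in $\{s<0\}$. The two halves have the same trace on the mirror,
so they have the same centers. Thus $\Omega=\widetilde Y$. With
Proposition~\ref{prop:plane}, this proves Theorem~\ref{thm:weighted} for all $n\ge2$,
and with it Theorem~\ref{thm:triple}.
\end{proof}

\begin{remark}[Limits of this argument]
The full hyperbolic multi-bubble conjecture is not proved here, and we have not computed
the thresholds $V_n$. The hypothesis of large volumes is needed in
Proposition~\ref{prop:field}. For bubbles of moderate size, a competitor may have data
$(u,U)$ that no Voronoi model with the given tensions attains. For $k$ large bubbles, the
slicing step needs a hyperplane that bisects them all, so it cannot descend below
dimension $k-1$. For $k=3$ this is the plane. For $k\ge4$ a different argument would be
needed to start the induction, and Theorems~\ref{thm:additive} and~\ref{thm:connected}
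are what we obtain.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation
and free discontinuity problems}, Oxford Univ. Press, 2000.
\bibitem{BCG} A. Braides, S. Conti and A. Garroni, Density of polyhedral partitions,
\emph{Calc. Var. Partial Differential Equations} 56 (2017), no.~28.
\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of
vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, A mass-transportation
approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182
(2004), 307--332.
\bibitem{CF} A. Cotton and D. Freeman, The double bubble problem in spherical space and
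hyperbolic space, \emph{Int. J. Math. Math. Sci.} 32 (2002), 641--699.
\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e and A. Ros, Proof of the double bubble
conjecture, \emph{Ann. of Math.} 155 (2002), 459--489.
\bibitem{Kol} A. V. Kolesnikov, On isoperimetric inequalities for log-convex measures,
arXiv:0805.1584.
\bibitem{LS} U. Lang and V. Schroeder, Kirszbraun's theorem and metric spaces of bounded
curvature, \emph{Geom. Funct. Anal.} 7 (1997), 535--560.
\bibitem{Lawlor} G. Lawlor, Double bubbles for immiscible fluids in $\R^n$,
\emph{J. Geom. Anal.} 24 (2014), 190--204.
\bibitem{LG} C. Lu, G. Wang, G. Wang, C. Xia and X. Zhang, L\'evy--Gromov isoperimetric
inequalities for clusters, arXiv:2612.38858.
\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational
problems}, Cambridge Univ. Press, 2012.
\bibitem{McCann95} R. McCann, Existence and uniqueness of monotone measure-preserving
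maps, \emph{Duke Math. J.} 80 (1995), 309--323.
\bibitem{McCann97} R. McCann, A convexity principle for interacting gases,
\emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{Survey} E. Milman, Multi-bubble isoperimetric problems, arXiv:2510.07078.
\bibitem{MNS} E. Milman and J. Neeman, The structure of isoperimetric bubbles on $\R^n$
and $\mathbb S^n$, \emph{Acta Math.} 234 (2025), 71--188.
\bibitem{MNP} E. Milman and J. Neeman, Plateau bubbles and the quintuple bubble theorem on
$\mathbb S^n$, arXiv:2307.08164.
\bibitem{MX} E. Milman and B. Xu, Standard bubbles (and other M\"obius-flat partitions) on
model spaces are stable, arXiv:2504.11185.
\bibitem{Crit} \emph{Spherical and Euclidean multi-bubble problems: critical case},
arXiv:2612.11573.
\bibitem{SM} J. M. Sullivan and F. Morgan, Open problems in soap bubble geometry,
\emph{Internat. J. Math.} 7 (1996), 833--842.
\bibitem{Wang} Z. Wang, Noncritical multi-bubbles and hyperbolic double bubbles,
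arXiv:2611.00252.
\bibitem{WangPlane} Z. Wang, Triple bubbles in the hyperbolic plane, arXiv:2611.01367.
\bibitem{WangCrit} Z. Wang, Sullivan's multi-bubble isoperimetric conjecture and its
spherical analogue, arXiv:2612.10723.
\bibitem{Wich} W. Wichiramala, Proof of the planar triple bubble conjecture,
\emph{J. Reine Angew. Math.} 567 (2004), 1--49.
\bibitem{Xu} Z.-F. Xu, The critical case of the spherical and Euclidean multi-bubble
inequalities, arXiv:2612.13811.
\end{thebibliography}
\end{document}
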